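\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[noend]{algpseudocode}
\usepackage{algorithm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eword}{\varepsilon}
\newcommand{\row}{\mathsf{row}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\sample}{\mathsf{sample}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\Ot}{\tilde{O}}
\newcommand{\LStar}{\ensuremath{\mathtt{L}^{\!\star}}}

\title{Learning Weighted Automata \\ from Persistently Noisy Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We show that weighted automata over the integers and the rationals can be learned exactly, in polynomial time, from equivalence queries and membership queries that are persistently wrong at any constant rate below one half. The wrong values may be chosen by an adversary. Under every distribution without heavy words, approximate learning is possible with no reliable answers at all.
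\end{abstract}

\section{Introduction}

Active learning in the style of Angluin's \LStar\ algorithm~\cite{angluin87} builds a model of a system by experimenting with it, and is by now a standard tool in verification~\cite{vaandrager}. Its guarantees assume that every experiment returns the truth. A transient fault can be removed by repeating the experiment. A \emph{persistent} fault, such as a mistake of a trained classifier or of a human expert, returns the same wrong answer every time.

Weighted finite automata (WFAs) over fields form one of the richest classes that can be learned in polynomial time from a truthful teacher~\cite{bv,bbbkv}. Van Heerdt, Kupke, Rot and Silva~\cite{hkrs} extended the algorithm to principal ideal domains, and polynomial time was later reached for the integers~\cite{bcsw} and for number rings~\cite{agps}. These algorithms look for exact linear dependencies in a table of answers, and one wrong entry can destroy such a dependency. For deterministic automata (DFAs), Ron and Rubinfeld~\cite{rr} showed how to learn approximately under the uniform distribution despite persistent errors. We know of no earlier polynomial-time algorithm for WFAs that tolerates persistent errors at a constant rate.

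In this paper we give one. We only ask that the true value of each word be the \emph{median} of the teacher's answer, with some margin $\gamma$. This covers arbitrary wrong values at rate $\frac12-\gamma$, a teacher who leaves almost all queries unanswered, and Gaussian noise added to integer values. Our contributions are the following.

\begin{enumerate}
\item We give a variant of \LStar\ that learns exactly, given any procedure that recovers \emph{most} entries of a large noisy table (Section~\ref{sec:algo}). Over finite fields this yields a polynomial number of queries.
\item We observe that the margin and the randomness of the error positions are both needed, under standard cryptographic assumptions (Section~\ref{sec:issues}).
\item We prove that a minimal WFA over $\Z$ or $\Q$ can be learned in time polynomial in the size of the target, the length of the counterexamples and $1/\gamma$ (Section~\ref{sec:ZQ}, Theorem~\ref{thm:main}). No assumption is made on the conditioning of the target.
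\item We prove that noisy membership queries and \emph{unlabelled} examples suffice for approximate learning under every distribution in which each word has sufficiently small inverse-polynomial probability (Section~\ref{sec:pac}, Theorem~\ref{thm:pac}).
\end{enumerate}

Section~\ref{sec:overview} explains the obstacles and the ideas on examples.

\section{Overview of the Approach}\label{sec:overview}

Consider the language $\val\colon\{0,1\}^*\to\Z$ that reads a word as a binary number. It is accepted by a WFA with two states. Below is one of its tables, with the value of $uv$ in row $u$ and column $v$, next to a version with two errors.
\[
\begin{array}{c|cccc}
 &00&01&10&11\\\hline
00&0&1&2&3\\ 01&4&5&6&7\\ 10&8&9&10&11\\ 11&12&13&14&15
\end{array}
\qquad\qquad
\begin{array}{c|cccc}
 &00&01&10&11\\\hline
00&0&1&2&3\\ 01&4&5&\mathbf{91}&7\\ 10&8&9&10&11\\ 11&12&\mathbf{0}&14&15
\end{array}
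\]
The rank has gone from two to four, and a classical learner would create a state for each error. In the table of a DFA many rows are equal, which suggests a majority vote. Here no two true entries are equal. Moreover, for longer words the entries range over exponentially many values, and an error may be tiny or huge compared with its neighbours.

\subsection{Learning from Tables That Are Mostly Right}

No procedure can repair all entries of a table. A language that is nonzero on a single word looks just like the zero language with one error. We therefore use a \emph{decoder} that is right on most entries, and that does not know which ones it got wrong.

The learner keeps large pools of prefixes and suffixes and takes random samples from them as its row and column labels. The sampled entries are likely to be correct, and the sampled words span the behaviour of all but a few words in the pools. The exceptions are handled by splitting the words into polynomially many \emph{cells} $pA^*x$, according to where a word leaves the two pools. If the samples explain a cell, then the target on this cell is a linear function of a matrix product that the learner can compute. This function is learned from counterexamples alone. If no linear function fits, the learner has found a new word in a direction that is rare in the pool. Each such word makes its direction less rare, so this cannot happen too often.

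\subsection{Decoding a Table}

Over $\Z$ and $\Q$ we decode one binary digit at a time. Given an estimate that is accurate to within $B$ on most rows and columns, a convex program produces an estimate that is much more accurate, but on fewer rows and columns. Repeating this step alone would multiply the number of bad rows by a large factor at every digit. A second convex program prevents this. It points to entries that are likely to be bad, and we delete their rows and columns until the number of bad ones is back below a fixed level. The losses then add up instead of multiplying. After polynomially many digits we round to exact values.

\section{Preliminaries}\label{sec:prelims}

Throughout, $A$ is a finite alphabet and $R$ is a field or $\Z$. Spans are taken over $R$ unless stated otherwise.

\begin{definition}[WFA]
A \emph{WFA} over $R$ with $n$ states consists of a row vector $\alpha\in R^{1\times n}$, matrices $\mu(a)\in R^{n\times n}$ for $a\in A$, and a column vector $\omega\in R^{n\times1}$. Extending $\mu$ multiplicatively to words, it accepts the language $w\mapsto\alpha\mu(w)\omega$.
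\end{definition}

We fix a target WFA with at most $n$ states, its language $f$, and a length bound $\ell\ge2n$. In the analysis we use the vectors $r(u)=\alpha\mu(u)$ and $c(v)=\mu(v)\omega$, which satisfy $f(uv)=r(u)c(v)$. The learner has no access to them.

Over $\Q$ we assume that the weights are written over a common denominator, and that this denominator and all numerators have absolute value at most $2^b$, where $b\geq 1$. Over $\Z$ the denominator is $1$. Put $\beta=(\ell+2)(b+\lceil\log_2n\rceil)$. For $|w|\le\ell$, the value $f(w)$ and the entries of $r(w)$ and $c(w)$ then have absolute value at most $2^\beta$, and have a common denominator at most $2^\beta$.

\begin{definition}[Noisy teacher]\label{def:noise}
Let $R\in\{\Z,\Q\}$ and $0<\gamma\le\frac12$. Let $U^+,U^-\subseteq A^*$ be random sets. For each sign, assume that the events $w\in U^\pm$ are independent over $w$ and have probability at most $\frac12-\gamma$. A \emph{$\gamma$-noisy teacher} fixes any function $g\colon A^*\to\Q$ with
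\[
g(w)\le f(w)\ \text{ for } w\notin U^+,\qquad g(w)\ge f(w)\ \text{ for } w\notin U^-.
\]
It answers a \emph{membership query} $w$ with $g(w)$. It answers an \emph{equivalence query}, which is a WFA over $R$, with \textbf{yes} if this WFA accepts $f$. Otherwise it returns a counterexample $w$ together with $f(w)$.
\end{definition}

The function $g$ may depend on $U^+$ and $U^-$ in any way. The counterexamples may depend on $g$ and on the whole run so far. We assume that the answers $g(w)$ have polynomially many bits.

\begin{example}
(a) Corrupt each word independently with probability $\eta<\frac12$, and let an adversary choose the values on the corrupted words. Then $U^+=U^-$ and $\gamma=\frac12-\eta$.
(b) Suppose that each query is answered correctly with probability $p$ and is otherwise never answered. Filling each gap once and for all with $2^\beta$ or $-2^\beta$, by a fair coin, gives $\gamma=p/2$ on words of length at most $\ell$.
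(c) Over $\Z$, add independent Gaussian noise of standard deviation $\sigma\ge1$ to all values. Rounding to the nearest integer gives $\gamma=\Omega(1/\sigma)$.
\end{example}

Call a sequence of vectors \emph{increasing} if none of them lies in the span of its predecessors. Let $\lambda$ bound the length of increasing sequences among the $r(u)$ with $|u|\le\ell$, and likewise among the $c(v)$. Over a field we take $\lambda=n$. Over $\Z$ we take $\lambda=n+n^2(\beta+\lceil\log_2n\rceil)$. Indeed, the rank of the span grows at most $n$ times, and every other step at least halves its covolume, which lies between $1$ and $(n2^\beta)^n$.

We say that a list $S$ of prefixes \emph{covers} a word $u$ if $r(u)\in\spn r(S)$. For suffixes we use $c$ in place of $r$. The next two lemmas hold on both sides, for words of length at most $\ell$.

\begin{lemma}\label{lem:sample}
If $S$ consists of $m$ independent uniform draws from a set $V$, then the expected fraction of $V$ not covered by $S$ is at most $\lambda/m$.
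\end{lemma}
\begin{proof}
Let $p_i$ be the probability that the $i$-th draw is not covered by the earlier ones. Then $p_1\ge p_2\ge\cdots$ and $\sum_ip_i\le\lambda$, so $p_{m+1}\le\lambda/m$. \qed
\end{proof}

\begin{lemma}\label{lem:novel}
Let a set $V$ of words grow by insertions. Call the insertion of a word $u\notin V$ \emph{$K$-novel} if some list covers all but at most $K$ of the current members of $V$, but does not cover $u$. At most $\lambda(K+1)$ insertions are $K$-novel.
\end{lemma}
\begin{proof}
We distribute the novel words over $K+1$ bins. When $u$ arrives, some bin contains none of the at most $K$ uncovered words. The list covers this whole bin, so the bin does not cover $u$, and we put $u$ there. Each bin gives an increasing sequence and thus has at most $\lambda$ members. \qed
\end{proof}

\section{General Algorithm for Noisy Queries}\label{sec:algo}

A \emph{block} is a pair of sets $P\subseteq A^i$ and $X\subseteq A^j$ with $i+j\le\ell$. It is an \emph{$N$-block} if $|P|=|X|=N$. We write $f[P,X]$ for the matrix $(f(uv))_{u\in P,v\in X}$. This matrix has rank at most $n$, and its entries belong to distinct words. In this section the algorithm uses membership queries only through the following interface.

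\begin{definition}[Decoder]
An \emph{$(N,\xi)$-decoder} is a randomised procedure that, on \emph{every} $N$-block $(P,X)$, reads the teacher's answers $g[P,X]$ and returns a matrix over $R$ that differs from $f[P,X]$ in at most $\xi N^2$ entries in expectation.
\end{definition}

Any block with both sides at least $N$ is a union of at most $4|P||X|/N^2$ many $N$-blocks. It can therefore be decoded with an expected fraction of at most $4\xi$ wrong entries. For a block with a smaller side we return the zero matrix.

We fix the parameters
\[
\kappa=24|A|(n^2+1)(\ell+1)^2\lambda,\qquad m=8(\ell+1)\kappa\lambda,\qquad \xi=\frac1{48(\ell+1)\kappa m^2},
\]
and assume that an $(N,\xi)$-decoder is given. It is important that these parameters do not depend on $N$. We also put
\[
K=2(\ell+1)N,\qquad \rho=6(\ell+1)^2\lambda N.
\]
Let $\sample(V)$ be a list of $m$ independent uniform draws from $V$ if $|V|>N$, and the empty list otherwise.

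Algorithm~\ref{alg:main} learns the values of $f$ on words of one length $L\le\ell$. It keeps a prefix-closed set $P$ and a suffix-closed set $X$. We write $P_j=P\cap A^j$ and $X_j=X\cap A^{L-j}$, as well as $Y_0=\{\eword\}$ and $Y_j=P_{j-1}A\supseteq P_j$ for $j\ge 1$. The set $Z_j$ contains the prefixes that are set aside in the current round.

\begin{algorithm}[ht]
\caption{Learning the values of $f$ on $A^L$}\label{alg:main}
\begin{algorithmic}[1]
\State $P,X\gets\{\eword\}$
\For{at most $4\rho$ rounds}
  \For{$j=0,\dots,L$}
    \State decode the block $(Y_j,X_j)$, then draw $E_j\gets\sample(X_j)$
    \State for $y\in Y_j$, let $\row(y)$ be the decoded row of $y$ on the columns $E_j$
  \EndFor
  \State $Z_{L+1}\gets\emptyset$
  \For{$j=L,\dots,0$}
    \State $V_j\gets\{u\in P_j\mid ua\notin Z_{j+1}\text{ for all }a\in A\}$
    \State $S_j\gets\sample(V_j)$
    \State $Z_j\gets P_j\setminus\{u\in V_j\mid\row(u)\in\spn\row(S_j)\}$
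  \EndFor
  \If{$\row(sa)\notin\spn\row(S_{j+1})$ for some $j<L$, $s\in S_j$, $a\in A$}
    \State add $sa$ to $P$ \label{line:close}
  \ElsIf{every $\spn\row(S_j)$ has rank at most $n$}
    \State process counterexamples until some cell $(p,x)$ is refuted \label{line:cells}
    \State add $p$ to $P$, and all suffixes of that cell's counterexamples to $X$ \label{line:add}
  \EndIf
\EndFor
\State \textbf{fail}
\end{algorithmic}
\end{algorithm}

It remains to describe line~\ref{line:cells}, where hypotheses are formed.

\paragraph{Transitions.}
For each $j$, choose a basis of $\spn\row(S_j)$, of size $d_j\le n$, and write each basis vector as a combination of the rows $\row(s)$, $s\in S_j$. For $j<L$ and $a\in A$, the same combination of the rows $\row(sa)$ lies in $\spn\row(S_{j+1})$. Its coordinates in the next basis form one row of a matrix $T_{j,a}\in R^{d_j\times d_{j+1}}$. For a word $z=a_1\cdots a_k$ read from position $i$, put $T_z=T_{i,a_1}\cdots T_{i+k-1,a_k}$. The empty product is the identity.

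\paragraph{Cells.}
For $w\in A^L$, let $p$ be its shortest prefix outside $P$ and $x$ its shortest suffix outside $X$. If both exist and $|p|+|x|\le L$, then $w$ belongs to the \emph{cell} $(p,x)$, which is the set $pA^{L-|p|-|x|}x$. All other words lie in $PX\cup PAX$, and each of them forms a cell of its own. This partitions $A^L$ into at most $3|A|^2|P||X|$ cells.

\paragraph{Hypothesis.}
On a single-word cell of the second kind, the hypothesis $h_L$ is $0$ until a counterexample reveals the true value. On a cell $(p,x)$ we set
\[
h_L(pzx)=\langle\Theta_{p,x},T_z\rangle,
\]
where $T_z$ is read from position $|p|$ and $\langle\cdot,\cdot\rangle$ is the entrywise inner product. The matrix $\Theta_{p,x}$ is initially zero. After each counterexample in the cell, we replace it by a matrix over $R$ that fits all counterexamples received in this cell during this round. If this linear system has no solution, the cell is \emph{refuted}.

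A counterexample that leaves the system solvable has a matrix $T_z$ that is linearly independent of the earlier ones. So each cell receives at most $n^2+1$ counterexamples per round. The restriction of $h_L$ to a cell is accepted by a layered WFA with at most $n^2$ states per layer. Hence $h_L$, extended by zero to other lengths, is accepted by a WFA over $R$ of polynomial size.

We run one copy of Algorithm~\ref{alg:main} for each $L\le\ell$. The overall hypothesis is $h=\sum_Lh_L$, and a counterexample of length $L$ is passed to copy $L$.

\subsection{Termination of the General Algorithm}

A round adds at most one word to $P$ and at most $n^2+1$ words to each $X_j$. Thus $|Y_j|$ and $|X_j|$ never exceed $4\rho|A|(n^2+1)=\kappa N$ at the start of a round. We call $y\in Y_j$ \emph{wrong} if $\row(y)\ne(f(ye))_{e\in E_j}$.

\begin{definition}[Good round]
A round is \emph{good} if, for all $j$,
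\begin{itemize}
\item[(a)] no word in $S_j$ is wrong, and for $j<L$ no word in $S_jA$ is wrong;
\item[(b)] $S_j$ covers all but at most $K$ words of $P_j$, and $E_j$ covers all but at most $K$ words of $X_j$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:good}
Given any history, the next round is good with probability at least $\frac12$.
\end{lemma}
\begin{proof}
Let $e_j$ be the number of wrong words in $Y_j$ if $|Y_j|\ge N$. Put $e_j=0$ otherwise, and $e_{L+1}=0$. The columns are drawn independently of the decoding, so $\E e_j\le4\xi m\kappa N$. We consider four events for each $j$.

The event that $E_j$ leaves more than $N$ words of $X_j$ uncovered has probability at most $\kappa\lambda/m$, by Lemma~\ref{lem:sample} and Markov's inequality. The same bound holds for $S_j$ and $V_j$. The event $e_j>N$ has probability at most $4\xi m\kappa$. Finally, if $S_j$ is nonempty then $|V_j|>N$, and at most $e_j+e_{j+1}$ words of $V_j$ are wrong or have a wrong successor. So (a) fails at $j$ with probability at most $m\,\E(e_j+e_{j+1})/N\le8\xi m^2\kappa$. The total over all $j$ is at most
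\[
(\ell+1)\left(2\kappa\lambda/m+12\xi m^2\kappa\right)=\tfrac12.
\]

Suppose that none of these events occurs. Each word of $P_j\setminus V_j$ has a successor in $Z_{j+1}$, so $|P_j\setminus V_j|\le|Z_{j+1}|$. If $|V_j|>N$, then every word of $V_j\cap Z_j$ is wrong or uncovered, by (a). So in all cases $|Z_j|\le|Z_{j+1}|+2N$, and hence $|Z_{j+1}|\le2N\ell$. At most $|Z_{j+1}|+N\le K$ words of $P_j$ are uncovered, which proves (b). \qed
\end{proof}

\begin{lemma}\label{lem:progress}
If a good round ends, it makes a $K$-novel insertion into some $P_j$ or some $X_j$.
\end{lemma}
\begin{proof}
Let $C_j$ be the matrix with columns $c(e)$, $e\in E_j$. A word $y\in Y_j$ that is not wrong has $\row(y)=r(y)C_j$. By (a) all spans $\spn\row(S_j)$ have rank at most $n$, so the round ends in line~\ref{line:close} or line~\ref{line:add}.

In line~\ref{line:close}, the word $sa$ is not covered by $S_{j+1}$, by (a). It is also new. If it were in $P$, then $s\in V_j$ would give $sa\notin Z_{j+1}$, and so $\row(sa)\in\spn\row(S_{j+1})$. By (b) the insertion is $K$-novel.

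Now let the cell $(p,x)$ be refuted, and put $i=|p|$ and $i'=L-|x|$. Let $B_j\in R^{d_j\times n}$ consist of the combinations of the vectors $r(s)$, $s\in S_j$, with the coefficients that define the basis of $\spn\row(S_j)$. This basis is then $B_jC_j$, and by (a)
\[
B_j\,\mu(a)\,C_{j+1}=T_{j,a}\,B_{j+1}C_{j+1}.
\]
Hence $B_jc(av)=T_{j,a}B_{j+1}c(v)$ for every suffix $v$ covered by $E_{j+1}$.

Suppose that $S_i$ covers $p$. Suppose also that for every counterexample $pzx$ of the cell and every $j$ with $i\le j\le i'$, its suffix of length $L-j$ is covered by $E_j$. The first assumption gives a vector $y\in R^{1\times d_i}$ with $r(p)C_i=yB_iC_i$. The second then gives
\[
f(pzx)=r(p)\,c(zx)=y\,B_i\,c(zx)=y\,T_z\,B_{i'}c(x)
\]
for all these counterexamples. Neither $y$ nor $B_{i'}c(x)$ depends on $z$, so their outer product solves the linear system of the cell. This is a contradiction.

Thus $p$ or one of these suffixes is uncovered. We have $p\notin P$. Each of the suffixes ends in $x\notin X$, so it is not in the suffix-closed set $X$. Inserting the uncovered word first, we obtain a $K$-novel insertion by (b). \qed
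\end{proof}

\begin{theorem}[Termination of the general algorithm]\label{thm:general}
Assume an $(N,\xi)$-decoder. However the counterexamples of length at most $\ell$ are chosen, with probability at least $1-(\ell+1)e^{-N}$ no copy of Algorithm~\ref{alg:main} fails. The numbers of counterexamples and of decoder calls are polynomial in $\kappa$ and $N$. Over $\Z$ and $\Q$, the remaining work takes time polynomial in $\kappa$, $N$ and the bit length of the decoded values and counterexample values.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:novel} and~\ref{lem:progress}, a copy completes at most $2(\ell+1)\lambda(K+1)\le\rho$ good rounds. By Lemma~\ref{lem:good} and Hoeffding's inequality, the probability of completing $4\rho$ rounds of which at most $\rho$ are good is at most $e^{-\rho/2}\le e^{-N}$.

A round has polynomially many cells, each with at most $n^2+1$ counterexamples. Bases, their coefficients and solutions of linear systems are computable in polynomial time, over $\Z$ by the Hermite normal form~\cite{kb}. Each round computes them afresh, so bit lengths do not accumulate. \qed
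\end{proof}

The hypothesis $h$ vanishes on long words. The final step extracts an automaton that is right on all words.

\begin{corollary}[Exact learning]\label{cor:exact}
Assume an $(N,\xi)$-decoder and a teacher whose counterexamples have length at most $\ell$. A minimal WFA for $f$ can be learned with the success probability of Theorem~\ref{thm:general} and with polynomial bounds of the same form. Every incorrect equivalence query is a WFA over $R$ that has a counterexample of length less than $2n$.
\end{corollary}
\begin{proof}
Before submitting $h$ we compute a \emph{candidate} from it, working over $\Q$ if $R=\Z$. Breadth-first search finds polynomially many words of length less than $n$ whose forward vectors, in the automaton for $h$, span those of all words of length less than $n$. We do the same for backward vectors. Among these words we choose $S$ and $E$ such that $H=h[S,E]$ is invertible and as large as possible. The candidate has initial vector $h[\eword,E]H^{-1}$, transitions $h[Sa,E]H^{-1}$ and output vector $h[S,\eword]$.

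The Hankel matrix of $f$ attains its rank on words of length less than $n$. So if $h$ agrees with $f$ on words of length less than $2n$, this is the standard construction of a minimal WFA for $f$~\cite{br}. Over $\Z$ we also apply the polynomial-time procedure of~\cite{bcsw}, which decides whether a WFA over $\Q$ is integer-valued and, if so, returns an equivalent minimal WFA over $\Z$.

If we obtain a WFA over $R$ with at most $n$ states, we submit it, and on \textbf{yes} we return it in minimised form. If it is incorrect, it differs from $f$ on a word of length less than $2n$, as both automata have at most $n$ states. Whenever we have not returned, $h$ differs from $f$ on such a word too. We then submit $h$ and process the counterexample. \qed
\end{proof}

\begin{example}[Finite fields]
Let $R$ be a finite field, and corrupt each word independently with probability at most $\frac12-\gamma$. Decode a block by choosing a matrix of rank at most $n$ that is closest to the answers in Hamming distance. A fixed matrix that differs from the truth in at least $\xi N^2$ entries can be chosen only if at least half of these entries are corrupted. This has probability at most $\exp(-2\gamma^2\xi N^2)$. There are at most $|R|^{2nN}$ such matrices and $(\ell+1)^2|A|^{\ell N}$ blocks. Hence a polynomially large $N$ gives an $(N,\xi)$-decoder with high probability. Polynomially many queries therefore suffice, although this decoder takes exponential time.
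\end{example}

\section{Issues with Arbitrary Noise}\label{sec:issues}

Before building an efficient decoder, we check that Definition~\ref{def:noise} cannot be relaxed much. Kearns and Valiant~\cite{kv} showed that DFAs cannot be learned in polynomial time from random labelled examples, with any efficiently evaluable hypotheses, unless RSA can be inverted in polynomial time.

\begin{proposition}
Unless RSA can be inverted in polynomial time, no algorithm learns WFAs over $\Z$ in time polynomial in $n$, $b$ and $\ell$ in either of the following settings:
\begin{itemize}
\item[(a)] the teacher is $\gamma$-noisy with $\gamma=2^{-n}$;
\item[(b)] an adversary chooses the wrong answers on at most a $2^{-\lfloor n/2\rfloor}$ fraction of the words of each length.
\end{itemize}
\end{proposition}
\begin{proof}
View a DFA over $\{0,1\}$ as a WFA with values $0$ and $1$. In (a), flip each value with probability $\frac12-2^{-n}$. Polynomially many answers are then exponentially close in distribution to fair coin flips. In (b), start from a DFA with at most $\lfloor n/2\rfloor$ states, prefix its language with $0^{\lfloor n/2\rfloor}$, and answer every membership query with $0$. In both cases the membership queries can be simulated without knowing the target. Equivalence queries can be simulated by random labelled examples~\cite{angluin88}. We would thus learn DFAs from random examples alone. \qed
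\end{proof}

\section{Learning WFAs over the Integers and the Rationals}\label{sec:ZQ}

We now construct a polynomial-time decoder for $R\in\{\Z,\Q\}$. We write $\|\cdot\|_1$ and $\|\cdot\|_\infty$ for the entrywise norms of a matrix, $\|\cdot\|_F$ for the Frobenius norm and $\|\cdot\|_*$ for the nuclear norm. We use that $\|Q\|_F\le\|Q\|_*\le\sqrt{\operatorname{rank}Q}\,\|Q\|_F$, and that deleting rows or columns does not increase $\|Q\|_*$.

Let $\delta$ be the allowed probability of failure. For an integer $t$ we set
\[
N=t^{16},\qquad k=t^9,\qquad \tau=t^{-15}.
\]
The notation $\Ot(\cdot)$ hides factors bounded by a fixed polynomial in $n$, $\beta$, $\ell$, $|A|$, $1/\gamma$, $\log(1/\delta)$ and $\log t$. We assume that $t$ exceeds finitely many such factors, which holds from some polynomially large value on.

\subsection{Balanced Noise and Leverage}

Write $q^+=\max(q,0)$ and $q^-=\max(-q,0)$. For a word $w$ and a real matrix $Q$ indexed by the words of a block, define
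\[
\psi_w(q)=|q|-2q^+[w\in U^+]-2q^-[w\in U^-],\qquad\Psi(Q)=\sum_w\psi_w(Q_w).
\]
The next lemma is the only place where the randomness of the noise is used.

\begin{lemma}[Balance]\label{lem:balance}
There is an integer $\Delta=\Ot(t^8)$ such that, with probability at least $1-\delta$, every $N$-block and every real matrix $Q$ on it satisfy
\begin{equation}\label{eq:balance}
\Psi(Q)\ge2\gamma\|Q\|_1-\Delta\|Q\|_*.
\end{equation}
\end{lemma}
\begin{proof}
Fix a block. Let $\chi_w=[w\in U^+]$ and
\[
\Gamma=\sup_{\|Q\|_*\le1}\ \sum_w(\chi_w-\E\chi_w)\,Q_w^+.
\]
The map $q\mapsto q^+$ is $1$-Lipschitz and fixes $0$. Symmetrisation and the contraction principle~\cite[Theorem~4.12]{lt} therefore give $\E\Gamma=O(\E\sup_{\|Q\|_*\le1}\langle\sigma,Q\rangle)$, where $\sigma$ is an $N\times N$ matrix of independent uniform signs. This supremum is the operator norm of $\sigma$, whose expectation is $O(\sqrt N)$~\cite[Section~4.4]{vershynin}.

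As a function of $\chi\in[0,1]^{N^2}$, the quantity $\Gamma$ is convex. It is $1$-Lipschitz for the Euclidean norm, because $\|Q^+\|_F\le\|Q\|_*$. Such a function of independent variables exceeds its mean by more than $s$ with probability at most $e^{-s^2/2}$~\cite[Theorem~6.10]{blm}. The same argument applies to $U^-$ and $Q^-$.

There are at most $(\ell+1)^2|A|^{\ell N}$ blocks. So with probability at least $1-\delta$, both suprema are $\Ot(\sqrt N)$ on all blocks. Since the indicators have mean at most $\frac12-\gamma$, inequality~\eqref{eq:balance} follows by homogeneity. \qed
\end{proof}

Let $W=U\Sigma V^{\mathsf T}$ be a singular value decomposition with $\Sigma$ invertible. The \emph{leverage} of a row of $W$ is the squared norm of the corresponding row of $U$. For columns we use $V$. The row leverages sum to the rank of $W$, and so do the column leverages. If row $i$ and column $j$ both have leverage at most $\tau'$, then the Cauchy--Schwarz inequality gives
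\begin{equation}\label{eq:entry}
|W_{ij}|\le\tau'\,\|W\|_F.
\end{equation}
The following is a form of the outlier removal of Dunagan and Vempala~\cite{dv}.

\begin{lemma}\label{lem:flatten}
Let $W$ have at most $N$ rows and columns and rank at most $d$. Suppose that some nonzero multiple of $W$ has integer entries of absolute value at most $2^\pi$. Consider a sequence of steps, each of which deletes a row or column whose current leverage exceeds $\tau'$, possibly together with further rows and columns. There are at most $d+2d^2\ln(N2^\pi)/\tau'$ steps.
\end{lemma}
\begin{proof}
Assume that $W$ is integral. Let $v$ be the sum of the squares of its minors of order $\operatorname{rank}W$. Then $1\le v\le(N2^\pi)^{2d}$. If $W=W_1W_2$ is a rank factorisation, then $v=\det(W_1^{\mathsf T}W_1)\det(W_2W_2^{\mathsf T})$ by the Cauchy--Binet formula. Hence deleting a row or column of leverage $x$ multiplies $v$ by $1-x$, unless the rank drops. The rank drops at most $d$ times, and each positive rank lasts for at most $2d\ln(N2^\pi)/\tau'$ other steps. \qed
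\end{proof}

\subsection{The Decoder}

Fix an $N$-block, and let $M$ and $G$ be its matrices of true values and of answers. Algorithm~\ref{alg:decode} maintains active rows $I$, active columns $J$, an estimate $F$ and a scale $B$. All matrices are restricted to $I\times J$. For the filtering step, put $\theta=B/t$ and
\[
\varphi_{ij}(q)=\begin{cases}
q&\text{if }G_{ij}-F_{ij}>\theta,\\
-q&\text{if }G_{ij}-F_{ij}<-\theta,\\
-|q|&\text{otherwise,}
\end{cases}
\qquad
\Phi(Q)=\sum_{i,j}\varphi_{ij}(Q_{ij})-\Delta\|Q\|_*.
\]

\begin{algorithm}[ht]
\caption{Decoding an $N$-block}\label{alg:decode}
\begin{algorithmic}[1]
\State $I,J\gets$ all rows and all columns; \ $F\gets0$; \ $B\gets2^\beta$
\While{$B>2^{-2\beta-2}$}
  \While{$F$ has a row or column of leverage above $\tau$} delete it \label{line:flat}\EndWhile
  \State $Z\gets$ a minimiser of $\|G-F-Z\|_1$ subject to $\|Z\|_\infty\le B$, $\|Z\|_*\le2nNB$ \label{line:fit}
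  \State $F\gets$ a matrix of rank at most $n$ closest to $F+Z$ in Frobenius norm \label{line:trunc}
  \While{we find $Q$ with $\|Q\|_\infty\le1$ and $\Phi(Q)>0$} \label{line:filter}
    \State draw $(i,j)$ with probability $|Q_{ij}|/\|Q\|_1$; delete row $i$ and column $j$
  \EndWhile
  \State $B\gets B/2$
\EndWhile
\State round each entry of $F$ to the nearest element of $R$ with denominator at most $2^\beta$
\State \textbf{return} $F$, with zeros in the deleted rows and columns
\end{algorithmic}
\end{algorithm}

Lines~\ref{line:fit} and~\ref{line:trunc} need only be solved up to an additive error $B$ in the objective. In line~\ref{line:filter} we either find such a $Q$ or conclude that $\Phi\le1$ on the whole cube. As $\Phi$ is concave, lines~\ref{line:fit} and~\ref{line:filter} take polynomial time by the ellipsoid method~\cite{gls}. For line~\ref{line:trunc} we compute an approximate singular value decomposition and round the two factors of $F$ to a fixed binary precision. The new $F$ has Frobenius norm at most $2\|F+Z\|_F+B$, and there are $3\beta+2$ passes. So $F$ can be kept with $O(\beta+\log N)$ bits per entry throughout. In particular, the algorithm always runs in polynomial time, and Lemma~\ref{lem:flatten} applies to $F$ and to $M-F$ with $\pi=\Ot(1)$.

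We say that $F$ is \emph{$(B,k)$-accurate} if the active entries with $|M_{ij}-F_{ij}|>B$ lie in a union of at most $k$ rows and at most $k$ columns. In the next two lemmas we assume~\eqref{eq:balance}. It applies to matrices on subblocks by padding with zeros.

\begin{lemma}[Fitting]\label{lem:fit}
If $F$ has rank at most $n$ and is $(B,k)$-accurate at the start of a pass, then it is $(\theta,3nt^{15})$-accurate after line~\ref{line:trunc}.
\end{lemma}
\begin{proof}
Consider the situation after line~\ref{line:flat}, and let $W=M-F$. Choose $I_1\subseteq I$ and $J_1\subseteq J$, each missing at most $k$ indices, such that $|W_{ij}|\le B$ on $I_1\times J_1$. Let $W_0$ equal $W$ on $I_1\times J_1$ and zero elsewhere. It has rank at most $2n$, so it is feasible in line~\ref{line:fit}.

We first show that $Z$ is close to $W_0$. Let $Q$ equal $Z-W_0$ on $I_1\times J_1$ and zero elsewhere. Take an entry of $I_1\times J_1$, with word $w$, and put $e=G_w-M_w$. The costs of $Z$ and $W_0$ at this entry differ by
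\[
|e-Q_w|-|e|\ge\psi_w(Q_w),
\]
because $e>0$ only on $U^+$ and $e<0$ only on $U^-$. At each of the at most $2kN$ other entries they differ by at most $B$. Near-optimality of $Z$ gives $\Psi(Q)\le2kNB+B$. Since $\|Q\|_*\le4nNB$, inequality~\eqref{eq:balance} yields $\|Q\|_1=\Ot(kNB)$. Therefore
\begin{equation}\label{eq:fit}
\|Z-W_0\|_F^2\le2B\|Q\|_1+2kNB^2=\Ot(t^{25}B^2).
\end{equation}

Next we show that $F+W_0$ is close to a matrix of rank at most $n$. Let $F=U\Sigma V^{\mathsf T}$, with rows $u_i$ of $U$, and let $U_1$ consist of the rows in $I_1$. All leverages are at most $\tau$, so the eigenvalues of $U_1^{\mathsf T}U_1$ are at least $1-k\tau\ge\frac12$. Define an $I\times I_1$ matrix $\Lambda$ as follows. It is the identity on the rows in $I_1$. For $i\notin I_1$, its row $i$ is $u_i(U_1^{\mathsf T}U_1)^{-1}U_1^{\mathsf T}$, which has squared norm at most $2\tau$. Then $\Lambda U_1=U$, and the rows outside $I_1$ together have Frobenius norm at most $\sqrt{2\tau k}=\sqrt2\,t^{-3}\le1$. Define $\Lambda'$ in the same way from $V$ and $J_1$, and put
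\[
M'=\Lambda\,M[I_1,J_1]\,\Lambda'^{\mathsf T}.
\]
This matrix has rank at most $n$ and agrees with $M$ on $I_1\times J_1$. Since $F=\Lambda F[I_1,J_1]\Lambda'^{\mathsf T}$, we have $M'-F=\Lambda W[I_1,J_1]\Lambda'^{\mathsf T}$. The identity parts of $\Lambda$ and $\Lambda'$ contribute exactly $W_0$ to this product, so
\[
\|M'-F-W_0\|_F\le3\sqrt2\,t^{-3}\|W_0\|_F=O(t^{13}B).
\]

With~\eqref{eq:fit} we get $\|F+Z-M'\|_F=\Ot(t^{13}B)$. The matrix $F'$ chosen in line~\ref{line:trunc} is, up to $B$, at least as close to $F+Z$ as $M'$ is. So $\|M'-F'\|_F=\Ot(t^{13}B)$. The matrix $M'-F'$ has rank at most $2n$, and hence at most $2n/\tau$ rows and $2n/\tau$ columns of leverage above $\tau$. By~\eqref{eq:entry}, its entries outside these are $\Ot(B/t^2)$, and thus at most $\theta$. Finally, $k+2n/\tau\le3nt^{15}$. \qed
\end{proof}

\begin{lemma}[Filtering]\label{lem:filter}
Suppose that $F$ has rank at most $n$ and is $(\theta,3nt^{15})$-accurate when the loop in line~\ref{line:filter} starts. The expected number of iterations of this loop is at most $6nt^{15}/\gamma$. When it ends, $F$ is $(B/2,k)$-accurate.
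\end{lemma}
\begin{proof}
Let $W=M-F$. Mark at most $6nt^{15}$ rows and columns that contain all entries with $|W_w|>\theta$. At an entry $w$ outside them we have $\varphi_w(q)\le-\psi_w(q)$. Indeed, let $q>0$. If $w\in U^+$, the right side is $q$. Otherwise $G_w-F_w\le W_w\le\theta$, and both sides are $-q$. The case $q<0$ is symmetric.

Let $\Phi(Q)>0$, and let $Q_1$ be $Q$ with the marked rows and columns set to zero. By~\eqref{eq:balance},
\[
0<\Phi(Q)\le\|Q-Q_1\|_1-\Psi(Q_1)-\Delta\|Q\|_*\le\|Q-Q_1\|_1-2\gamma\|Q_1\|_1.
\]
So the iteration deletes a marked row or column with probability at least $2\gamma/(1+2\gamma)\ge\gamma$. This proves the first claim.

When the loop ends, $\Phi\le1$ on the cube. Suppose that $F$ is not $(B/2,k)$-accurate. Choosing greedily, we find $k$ entries with $|W_w|>B/2$ in distinct rows and distinct columns. Consider the $k\times k$ submatrix of $W$ that has them on its diagonal. As long as it has a row or column of leverage above $\tau'$, delete both the row and the column with that index. By Lemma~\ref{lem:flatten}, we can choose $\tau'=\Ot(1/k)$ so that there are fewer than $k$ steps. The remaining matrix $W'$ keeps a diagonal entry, so $\|W'\|_\infty>B/2$.

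Let $Q=W'/\|W'\|_\infty$, padded with zeros. By~\eqref{eq:entry} and the bound on the rank,
\[
\|Q\|_1\ge\|Q\|_F^2\ge1/\tau'^2,\qquad\|Q\|_*\le2nk.
\]
Take an entry $w$ of $W'$. If $W_w>\theta$ and $w\notin U^-$, then $G_w-F_w>\theta$ and $\varphi_w(Q_w)=|Q_w|$. The same holds if $W_w<-\theta$ and $w\notin U^+$. As always $\varphi_w(q)\ge-|q|$, it follows that $\varphi_w(Q_w)\ge\psi_w(-Q_w)$ whenever $|W_w|>\theta$. At the other entries $|Q_w|\le2/t$, so $\varphi_w(Q_w)\ge\psi_w(-Q_w)-4/t$. Applying~\eqref{eq:balance} to $-Q$, we obtain
\[
\Phi(Q)\ge2\gamma\|Q\|_1-2\Delta\|Q\|_*-\frac{4k^2}t\ge\frac{2\gamma}{\tau'^2}-\Ot\!\left(\frac{k^2}t\right).
\]
The first term is $k^2/\Ot(1)$, so $\Phi(Q)>1$. This is a contradiction. \qed
\end{proof}

\begin{proposition}[Decoder for $\Z$ and $\Q$]\label{prop:decoder}
Let $t$ be at least a suitable polynomial in $n$, $b$, $\ell$, $|A|$, $1/\gamma$, $1/\xi$ and $\log(1/\delta)$. With probability at least $1-\delta$ over the noise, Algorithm~\ref{alg:decode} is a $(t^{16},\xi)$-decoder.
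\end{proposition}
\begin{proof}
Assume the conclusion of Lemma~\ref{lem:balance}. Initially $F=0$ is $(B,k)$-accurate, and by Lemmas~\ref{lem:fit} and~\ref{lem:filter} every pass preserves this. At the end $B=2^{-2\beta-2}$. Distinct fractions with denominators at most $2^\beta$ differ by at least $2^{-2\beta}$, so rounding recovers $M$ on $I\times J$ outside $k$ rows and $k$ columns. By Lemmas~\ref{lem:flatten} and~\ref{lem:filter}, each of the $3\beta+2$ passes deletes $\Ot(t^{15})$ rows and columns in expectation. The expected fraction of wrong entries is therefore $\Ot(1/t)\le\xi$. \qed
\end{proof}

We can now state the main result.

\begin{theorem}[Exact learning over $\Z$ and $\Q$]\label{thm:main}
Let $R$ be $\Z$ or $\Q$. There is a randomised algorithm with the following property. It is given $n$, $b$, $\gamma$, $\delta$, a bound $\ell\ge2n$, and a $\gamma$-noisy teacher whose counterexamples have length at most $\ell$. The target is accepted by a WFA over $R$ with at most $n$ states and $b$-bit weights. The algorithm runs in time polynomial in
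\[
n,\quad b,\quad\ell,\quad|A|,\quad1/\gamma,\quad\log(1/\delta),
\]
and with probability at least $1-\delta$ it returns a minimal WFA over $R$ for the target. All its equivalence queries are WFAs over $R$, and each incorrect one has a counterexample of length less than $2n$.
\end{theorem}
\begin{proof}
The parameters $\kappa$ and $1/\xi$ of Section~\ref{sec:algo} are polynomially bounded. Apply Proposition~\ref{prop:decoder} with $\delta/2$, taking $t$ so large that also $(\ell+1)e^{-N}\le\delta/2$. Then apply Corollary~\ref{cor:exact}. \qed
\end{proof}

If the teacher returns shortest counterexamples, we may take $\ell=2n$. The bounds on $n$, $b$, $\ell$ and $1/\gamma$ need not be known: they can be guessed by doubling, since each run has a fixed time bound and the teacher confirms success. Decision trees, disjoint DNF formulas and unambiguous automata have WFAs over $\Z$ of polynomial size~\cite{bbbkv}. So they too can be learned exactly under persistent noise, with WFAs as hypotheses.

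\section{Learning without Reliable Answers}\label{sec:pac}

Theorem~\ref{thm:main} still trusts the counterexamples. We now replace equivalence queries by unlabelled samples from an unknown distribution $\D$ on words of length at most $\ell$. Some restriction on $\D$ is needed, because the value of a single heavy word cannot be told apart from an error. We write $\|\D\|_\infty$ for the largest probability of a word. The distribution may depend on the noise, and may even be concentrated on corrupted words.

\begin{lemma}[Correcting a random word]\label{lem:correct}
For $\zeta>0$ there are $N$, $1/\xi$ and $q$, polynomial in $1/\zeta$ and the parameters of Theorem~\ref{thm:main}, with the following property. Suppose that Algorithm~\ref{alg:decode} is an $(N,\xi)$-decoder, as Proposition~\ref{prop:decoder} ensures with high probability, and that $\|\D\|_\infty\le1/q$. Then a polynomial-time procedure, given $w\sim\D$ and further unlabelled samples, returns $f(w)$ with probability at least $1-\zeta$.
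\end{lemma}
\begin{proof}
In this proof spans are over $\Q$, so Lemma~\ref{lem:sample} holds with $\lambda=n$. Let $m=\lceil8n(\ell+1)/\zeta\rceil$ and $\xi=\zeta/(16(\ell+1)(m+1)^2)$. Take $N$ from Proposition~\ref{prop:decoder}, and let $s=\lceil4(\ell+1)^2N/\zeta\rceil$.

Draw $s-1$ more words, so that $w$ is one of $s$ independent samples. A sample $uv$ is \emph{isolated at} $|u|$ if no other sample has the prefix $u$ and no other sample has the suffix $v$. Let $W_{L,j}$ be the set of samples of length $L$ that are isolated at $j$. Their prefixes and suffixes form a block with both sides equal to $|W_{L,j}|$.

Choose the least $j$ such that $w=uv$ is isolated at $j=|u|$ and $|W_{|w|,j}|\ge N$. Decode the corresponding block to a matrix $F$, and draw $m$ uniform rows $S$ and $m$ uniform columns $E$. Return
\[
F[u,E]\;H^-\,F[S,v],\qquad\text{where }H=F[S,E]\text{ and }HH^-H=H.
\]
Suppose that the entries used are correct, that $r(u)=y\,r(S)$ and that $c(v)=c(E)\,z$ for some vectors $y,z$. Then the result is $yHH^-Hz=yHz=f(w)$. There are three ways to fail.

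First, $w$ may be isolated nowhere. Then its longest prefix and its longest suffix shared with other samples have total length at least $|w|-1$. So $w$ lies in a set of at most $2|A|s^2(\ell+1)^2$ words that is determined by the other samples. This has probability at most $\zeta/4$ for $q=8|A|s^2(\ell+1)^2/\zeta$.

Second, $w$ may lie in a set $W_{L,j}$ with fewer than $N$ members. At most $(\ell+1)^2N$ samples do, so by symmetry this has probability at most $\zeta/4$.

Third, the formula may give a wrong value. Fix the samples and a set $W_{L,j}$ with at least $N$ members. For a uniformly random member $uv$, each entry used is a uniformly random entry of the block. By Lemma~\ref{lem:sample}, the formula then fails with probability at most $2n/m+4\xi(m+1)^2\le\zeta/(2(\ell+1))$. Each sample lies in at most $\ell+1$ of the sets. By symmetry, this case has probability at most $\zeta/2$. \qed
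\end{proof}

\begin{theorem}[Approximate learning from noisy queries alone]\label{thm:pac}
Let $R$ be $\Z$ or $\Q$. There are a randomised algorithm and a polynomial $q$ in $n$, $b$, $\ell$, $|A|$, $1/\gamma$, $1/\epsilon$ and $1/\delta$ with the following property. Let $\D$ be any distribution on words of length at most $\ell$ with $\|\D\|_\infty\le1/q$. From $\gamma$-noisy membership queries and unlabelled samples of $\D$, the algorithm finds in polynomial time, with probability at least $1-\delta$, a WFA over $R$ whose language $h$ satisfies $\Pr_{w\sim\D}[h(w)\ne f(w)]\le\epsilon$.
\end{theorem}
\begin{proof}
Run the copies of Algorithm~\ref{alg:main} with the decoder of Proposition~\ref{prop:decoder}, and let $q_0$ be the bound of Theorem~\ref{thm:general} on the number of counterexamples. Following~\cite{angluin88}, test each hypothesis on $q_1=\lceil\epsilon^{-1}\ln(4(q_0+1)/\delta)\rceil$ fresh samples. Label these by Lemma~\ref{lem:correct}, with $\zeta=\delta/(4(q_0+1)q_1)$. Use a disagreement as a counterexample, and return the first hypothesis that has none.

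We can make each of the following events have probability at most $\delta/4$: one of the two decoders is not valid for the noise; some label is wrong; with correct labels, a copy of Algorithm~\ref{alg:main} fails; with correct labels, a hypothesis of error above $\epsilon$ passes its test. Outside these events the output is as claimed. \qed
\end{proof}

\section{Discussion}\label{sec:discussion}

We have shown that polynomial-time learning of WFAs over $\Z$ and $\Q$ survives persistent noise up to the threshold of one half. Since~\cite{hkrs}, work on learning WFAs has mainly enlarged the class of weights or improved the complexity for a truthful teacher~\cite{bcsw,agps,bls,fbs}. Theorem~\ref{thm:main} instead weakens the teacher, and contains polynomial-time learnability over $\Z$ and $\Q$ as the case without errors.

Persistent random errors were introduced by Goldman, Kearns and Schapire~\cite{gks}, and random omissions by Angluin and Slonim~\cite{as}. Monotone DNF formulas can be learned exactly when almost all answers are missing~\cite{be}. There can be no general method, since some learnable classes become hard under such faults~\cite{simon,fs}. Angluin, Kri\c{k}is, Sloan and Tur\'an~\cite{akst} allow malicious errors, but charge the running time for their total number, which is exponential in our setting.

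For automata, the closest result is that of Ron and Rubinfeld~\cite{rr}. Theorem~\ref{thm:pac} passes from DFAs to WFAs, from random bit flips to adversarial values, and from the uniform distribution to all distributions without heavy words. Learning deterministic machines under noise has also been studied experimentally~\cite{ye,ceal}, and the CAPAL algorithm~\cite{capal} addresses persistent noise for DFAs with reliable counterexamples.

Our decoder combines ideas from several sources. Fitting with the $\ell_1$ and nuclear norms comes from robust principal component analysis~\cite{clmw}, whose incoherence assumptions need not hold for the tables of a WFA. Kelner et al.~\cite{kllst} avoid incoherence in matrix completion by working scale by scale and dropping rows and columns. Exact $\ell_1$ regression under randomly placed adversarial values, with known features, is due to Diakonikolas, Park and Tzamos~\cite{dpt}. Deleting data in proportion to a certificate of its badness is the filtering method of robust statistics~\cite{dkklms}.

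Our results have two limitations. The polynomials are large, and the algorithms are not practical as they stand. Also, unlike in the noise-free case, our bound on the number of equivalence queries depends on $\ell$. The learner never forces a long counterexample, but we prove nothing against a teacher who chooses ever longer ones.

The most interesting remaining case is that of finite fields. Polynomially many queries suffice there, but our efficient decoder relies on the order of the reals, and decoding over $\mathbb F_2$ resembles learning parities with noise. We do not know whether WFAs over $\mathbb F_2$ can be learned in polynomial time at a constant noise rate.

\end{document}
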